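\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eS}{\mathcal{E}}
\newcommand{\SET}{\mathrm{SET}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Tsup}{T^{\mathrm{sup}}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\set}{set}
\ytableausetup{centertableaux}

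\begin{document}

\title[Decomposing $0$-Hecke modules]{Decomposing $0$-Hecke modules for skew extended Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the indecomposable summands of the $0$-Hecke modules for skew extended Schur functions. Such a module is indecomposable exactly when no two consecutive components of its shape are both ribbons. For skew Schur functions this proves a conjecture of Kim, Lee and Oh. The proof rests on a count of the summands of an arbitrary parabolically induced module, valid in every finite Coxeter type. In type A the count also yields unique factorization of indecomposable modules under the induction product.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $\QSym$ of quasisymmetric functions is the Grothendieck ring of the $0$-Hecke algebras $H_n(0)$ \cite{DKLT}, much as the symmetric functions form the Grothendieck ring of the symmetric groups. The $0$-Hecke algebras are not semisimple in general, so the quasisymmetric characteristic of a module does not determine its direct summands. Once a module has been attached to a quasisymmetric function, its decomposition is a separate problem.

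The \emph{extended Schur functions} $\eS_\alpha$ \cite{AS} are a basis of $\QSym$ that includes the Schur functions. Searles \cite{Searles} constructed a module $X_\alpha$ with characteristic $\eS_\alpha$ and proved it indecomposable, following the treatment of the dual immaculate functions in \cite{BBSSZ}. The projective cover of $X_\alpha$ was found in \cite{CKNO}, and $X_\alpha$ was identified as a \emph{weak Bruhat interval module} in \cite{JKLO}. Bardwell and Searles \cite{BS} recovered its indecomposability from a criterion, valid in all finite types, for modules with simple top or simple socle.

Skew shapes lead outside the range of that criterion. \emph{Skew extended Schur functions} were studied in \cite{Daugherty}, and modules for them were constructed in \cite{LOP1}, with cyclicity examined there and in \cite{LOP2}. Kim, Lee and Oh \cite{KLO} investigated the modules $X_{\lambda/\mu}$ for ordinary skew Schur functions. Their description of projective covers shows that $X_{\lambda/\mu}$ is indecomposable for connected $\lambda/\mu$. For disconnected shapes they conjectured \cite[Section 7]{KLO} that $X_{\lambda/\mu}$ is indecomposable unless $\lambda/\mu$ contains a disconnected ribbon, that is, two consecutive components that are both ribbons.

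In this paper we decompose the module $X_D$ of every \emph{northwest} diagram $D$, a class that includes all skew extended shapes. If $\kappa$ pairs of consecutive components of $D$ consist of two ribbons, then $X_D$ has exactly $2^\kappa$ indecomposable summands, and we identify them (Theorem~\ref{thm:main}). This contains the indecomposability of $X_\alpha$ and proves the conjecture of Kim, Lee and Oh.

Our main tool concerns arbitrary modules. Let $(W,S)$ be a finite Coxeter system and $Y$ an indecomposable module for the parabolic $0$-Hecke subalgebra of $K\subseteq S$. We prove that inducing $Y$ gives exactly $2^{|R|}$ indecomposable summands, where $R$ consists of those $s\in S\setminus K$ for which $Y$ is projective relative to the generators in $K$ that commute with $s$ (Theorem~\ref{thm:induced}). This is a $0$-Hecke counterpart of Green's indecomposability theorem \cite{Green}, and the pairing of relative projectivity with a Mackey formula is borrowed from modular group representation theory. As a further consequence, every indecomposable $H_n(0)$-module factors uniquely into primes under the induction product (Theorem~\ref{thm:factor}).

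\section{Background}

\subsection{Standard extended tableaux and skew extended Schur functions}

For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$, let $\set(\alpha)=\{\alpha_1+\dots+\alpha_t: 1\le t<k\}$, and let $F_\alpha$ be the fundamental quasisymmetric function.

A \emph{diagram} $D$ is a finite nonempty set of boxes $(i,c)\in\mathbb{Z}^2$, where $i$ is the row, counted upwards, and $c$ is the column. Empty rows play no role, and we discard them. We write $l_t$ and $r_t$ for the columns of the leftmost and rightmost boxes of row $t$. The \emph{components} of $D$ are the classes of the equivalence relation generated by sharing a row or a column, and $D$ is \emph{connected} if it has one component. We call $D$ \emph{linked} if any two consecutive rows share a column, and a \emph{ribbon} if $l_t=r_{t+1}$ for all consecutive rows $t,t+1$.

If $D$ has $n$ boxes, let $\SET(D)$ be the set of \emph{standard extended tableaux} of shape $D$: the bijective fillings by $1,\dots,n$ that increase rightwards in each row and upwards in each column, including across gaps. An entry $i$ of such a tableau $T$ is a \emph{descent} if $i+1$ is in a strictly higher row. Let $\Des(T)$ be the composition whose set consists of the descents, and put
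\[\eS_D=\sum_{T\in\SET(D)}F_{\Des(T)}.\]

Following \cite{RS}, call $D$ \emph{northwest} if
\[(i,c),(j,c')\in D,\quad i<j,\quad c\le c'\qquad\Longrightarrow\qquad (j,c)\in D.\]
The left-justified diagram $D(\alpha)$ of a composition is northwest, and $\eS_{D(\alpha)}=\eS_\alpha$. More generally, suppose $D(\beta)\subsetneq D(\alpha)$, and $\beta_j\le\beta_i$ whenever $i<j$ and $\beta_i<\alpha_i$ (missing parts of $\beta$ are zero). This says that $D(\beta)$ holds the smallest entries of some standard extended tableau of shape $D(\alpha)$, and it is automatic if $\beta$ is a partition. We then call $\alpha/\beta=D(\alpha)\setminus D(\beta)$ a \emph{skew extended shape}. It is northwest, and $\eS_{\alpha/\beta}$ is the skew extended Schur function \cite{Daugherty}. When $\alpha$ and $\beta$ are both partitions, $\eS_{\alpha/\beta}$ is the skew Schur function $s_{\alpha/\beta}$.

\begin{example}\label{ex:three}
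The shape $(2,1,2)/(1)$ is connected but not linked. Its standard extended tableaux are
\[
U_1=\begin{ytableau}3&4\\2\\ \none&1\end{ytableau}\qquad
U_2=\begin{ytableau}3&4\\1\\ \none&2\end{ytableau}\qquad
U_3=\begin{ytableau}2&4\\1\\ \none&3\end{ytableau}
\]
and so $\eS_{(2,1,2)/(1)}=F_{(1,1,2)}+F_{(2,2)}+F_{(1,2,1)}$.
\end{example}

\begin{lemma}\label{lem:northwest}
Let $D$ be northwest. Then $\SET(D)$ is the set of linear extensions of the componentwise order on $D$, and each component of $D$ occupies consecutive rows.
\end{lemma}
\begin{proof}
If $(i,c)\le(j,c')$ are boxes of $D$, then $(j,c)\in D$, and this box shares a column with the first and a row with the second. This gives the first claim. Now let rows $i<j$ share column $c$, and let $(h,c')\in D$ with $i<h<j$. If $c\le c'$ then $(h,c)\in D$, and otherwise $(j,c')\in D$. In either case row $h$ lies in the component of rows $i$ and $j$.
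\end{proof}

\subsection{$0$-Hecke algebras and quasisymmetric characteristic}

Let $(W,S)$ be a finite Coxeter system. For $w\in W$, write $\ell(w)$ for its length, $\Des_R(w)$ for its right descent set, and $\supp(w)$ for the set of generators in any reduced word for $w$. For $K\subseteq S$, the parabolic subgroup $W_K$ has longest element $w_0(K)$.

The $0$-Hecke algebra $H$ is the $\C$-algebra generated by idempotents $\pi_s$, $s\in S$, subject to the braid relations of $W$. Reduced words give a basis $\{\pi_w\}_{w\in W}$, and
\begin{equation}\label{eq:product}
\pi_w\pi_u=\begin{cases}\pi_w&\text{if }\supp(u)\subseteq\Des_R(w),\\ \pi_v\text{ for some }v\text{ with }\ell(v)>\ell(w)&\text{otherwise.}\end{cases}
\end{equation}
Let $H_K$ be the subalgebra generated by the $\pi_s$ with $s\in K$. All modules are finite-dimensional left modules. We use freely the Krull--Schmidt theorem, and the fact that the endomorphism algebra of an indecomposable module is local with residue field $\C$.

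By \cite{Norton}, the simple $H$-modules are the one-dimensional modules $\F^J$, $J\subseteq S$, on which $\pi_s$ acts as $1$ for $s\in J$ and as $0$ for $s\notin J$. The left ideal $H\pi_{w_0(I)}$ has basis $\{\pi_w: I\subseteq\Des_R(w)\}$. Its quotient by the span of those $\pi_w$ with $\Des_R(w)\ne I$ is the indecomposable projective module $\PP^I$ with top $\F^I$; see \cite[Sections 2 and 3]{BS} for this form of Norton's result.

For the symmetric group on $n$ letters we write $H=H_n(0)$, identify $S$ with $[n-1]$, and say that an $H_n(0)$-module has \emph{degree} $n$. Put $\F_\alpha=\F^I$ and $\PP_\alpha=\PP^I$, where $I=[n-1]\setminus\set(\alpha)$. The \emph{quasisymmetric characteristic} $ch$ is additive on short exact sequences and sends $\F_\alpha$ to $F_\alpha$ \cite{DKLT}. The \emph{induction product} $M\boxtimes N$ of modules of degrees $m$ and $n$ is obtained by inducing $M\otimes N$ from $H_m(0)\otimes H_n(0)$ to $H_{m+n}(0)$. Under this product the classes of projective modules form the ring $\NSym$ of noncommutative symmetric functions, freely generated by the classes of the $\PP_{(n)}=\F_{(n)}$, and
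\begin{equation}\label{eq:ribbons}
\PP_\alpha\boxtimes\PP_\beta\cong\PP_{\alpha\cdot\beta}\oplus\PP_{\alpha\odot\beta}
\end{equation}
\cite{KT,Huang}. Here $\alpha\cdot\beta$ is the concatenation, and $\alpha\odot\beta$ is obtained from it by merging the last part of $\alpha$ with the first part of $\beta$.

\subsection{Induction and restriction}

For $L\subseteq K\subseteq S$, write $\Ind_L^KV=H_K\otimes_{H_L}V$. An $H_K$-module $Y$ is \emph{$L$-projective} if it is a direct summand of some $\Ind_L^KV$. Equivalently, the multiplication map $\Ind_L^KY\to Y$ has an $H_K$-linear section.

Let $d$ range over the minimal-length representatives of $W_K\backslash W/W_K$, and put $K_d=K\cap dKd^{-1}$. For an $H_K$-module $Y$, the subspace $V_d=\pi_d\otimes Y$ of $\Ind_K^SY$ is stable under $H_{K_d}$. The \emph{Mackey formula} \cite{JO} states that, as $H_K$-modules,
\begin{equation}\label{eq:mackey}
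\Ind_K^SY=\bigoplus_dZ_d,\qquad\text{where } Z_d=H_KV_d\cong\Ind_{K_d}^KV_d.
\end{equation}
It follows from the standard factorization of elements of a double coset \cite[Section 2.1]{GP}. We also need an elementary fact about $K_d$.

\begin{lemma}\label{lem:commute}
Every $t\in K_d\setminus\supp(d)$ commutes with every element of $\supp(d)$.
\end{lemma}
\begin{proof}
We have $td=dt'$ with $t'\in K$, and lengths add on both sides. Comparing supports gives $t'=t$. So it suffices to prove the claim for any $d\in W$ with $td=dt$ and $t\notin\supp(d)$, which we do by induction on $\ell(d)$. Let $s$ be a left descent of $d$. Then $s$ and $t$ are both left descents of $td=dt$, so $td$ has a reduced word beginning with the alternating word $tst\cdots$ for $w_0(\{s,t\})$. Deleting its first letter leaves a reduced word for $d$. Since $t\notin\supp(d)$, the alternating word has length two, so $st=ts$. Now apply the inductive hypothesis to $sd$.
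\end{proof}

\section{Induced modules}

\subsection{Counting summands}

Fix $K\subseteq S$ and an indecomposable $H_K$-module $Y$, and let $Z=\Ind_K^SY$. For $s\in S\setminus K$ put $K(s)=\{t\in K: st=ts\}$, and define
\[R=\{s\in S\setminus K: Y\text{ is }K(s)\text{-projective}\}.\]

For each $A\subseteq S\setminus K$ there is an algebra homomorphism $\theta_A:H\to H_K$ that fixes $H_K$, sends $\pi_s$ to $1$ for $s\in A$, and sends the remaining generators to $0$. Indeed, two idempotents satisfy every braid relation when one of them is $0$ or $1$. Define
\[q_A:Z\to Y,\qquad h\otimes y\mapsto\theta_A(h)y.\]
This map is $H$-linear if $H$ acts on $Y$ through $\theta_A$. For $\varphi\in\End_H(Z)$, define $\varphi_A\in\End_{H_K}(Y)$ by $\varphi_A(y)=q_A\varphi(1\otimes y)$. The $H$-linear maps $q_A\varphi$ and $\varphi_Aq_A$ agree on $1\otimes Y$, so they are equal. Hence $\varphi\mapsto\varphi_A$ is an algebra homomorphism. Letting $\chi_A(\varphi)$ be the unique eigenvalue of $\varphi_A$, we obtain an algebra homomorphism $\chi_A:\End_H(Z)\to\C$.

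\begin{lemma}\label{lem:nil}
If $\chi_A(\varphi)=0$ for all $A\subseteq S\setminus K$, then $\varphi$ is nilpotent.
\end{lemma}
\begin{proof}
Every $\varphi_A$ is nilpotent, so for some $N$ we have $q_A\varphi^N=0$ for all $A$. Let $f:Z\to\F^J$ be a homomorphism, and take $A=J\setminus K$. Since $h$ and $\theta_A(h)$ act on $\F^J$ by the same scalar, $f(h\otimes y)=f(1\otimes\theta_A(h)y)$. Thus $f$ factors through $q_A$, and $f\varphi^N=0$. Therefore $\varphi^N(Z)\subseteq\rad Z$, and $\varphi$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:depends}
The homomorphism $\chi_A$ depends only on $A\cap R$.
\end{lemma}
\begin{proof}
Let $\varphi\in\End_H(Z)$. By \eqref{eq:mackey} we may write $\varphi(1\otimes y)=\sum_df_d(y)$ with $H_K$-linear maps $f_d:Y\to Z_d$. Put $\theta=\theta_{S\setminus K}$, $q=q_{S\setminus K}$ and $g_d=qf_d\in\End_{H_K}(Y)$. On $Z_d$, the map $q_A$ equals $q$ if $\supp(d)\setminus K\subseteq A$, and vanishes otherwise. Hence
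\[\varphi_A=\sum_{d\,:\,\supp(d)\setminus K\subseteq A}g_d.\]
Only the invertible $g_d$ contribute to $\chi_A(\varphi)$. It therefore suffices to show that if $g_d$ is invertible and $s\in\supp(d)\setminus K$, then $s\in R$.

Let $G=K_d\cap\supp(d)$ and $L=K_d\setminus\supp(d)$. By Lemma~\ref{lem:commute}, $L\subseteq K(s)$ and $H_{K_d}=H_G\otimes H_L$. The element $e=\pi_{w_0(G)}$ satisfies $\pi_te=e\pi_t=e$ for $t\in G$, so it is a central idempotent of $H_{K_d}$. Consequently
\[Z_d=H_KeV_d\oplus H_K(1-e)V_d,\qquad H_KeV_d\cong\Ind_{K_d}^K(eV_d).\]
Write $g_d=g'+g''$, where $g'$ and $g''$ come from the components of $f_d$ in the first and second summands.

The element $\theta(\pi_d)$ is a product of generators of $H_K$ that includes every $\pi_t$ with $t\in G$. If it acts as $1$ on a simple $H_K$-module, then so does $e$. Thus $(1-e)\theta(\pi_d)$ annihilates all simple $H_K$-modules, and
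\[q\bigl(H_K(1-e)V_d\bigr)=H_K(1-e)\theta(\pi_d)Y\subseteq\rad Y.\]
So $g''$ is nilpotent. As $\End_{H_K}(Y)$ is local, $g'$ is invertible, and therefore $Y$ is a summand of $\Ind_{K_d}^K(eV_d)$.

Finally, $H_G=\C e\oplus(1-e)H_G$, and each $\pi_t$ with $t\in G$ fixes $eV_d$ pointwise. Hence $eV_d\cong\C e\otimes eV_d$ is a summand of $H_G\otimes eV_d=\Ind_L^{K_d}(eV_d)$. It follows that $Y$ is $L$-projective, and so $K(s)$-projective.
\end{proof}

\begin{lemma}\label{lem:separate}
For each $s\in R$ there is $\varphi\in\End_H(Z)$ such that $\chi_A(\varphi)=1$ when $s\in A$ and $\chi_A(\varphi)=0$ when $s\notin A$.
\end{lemma}
\begin{proof}
Let $\psi:Y\to\Ind_{K(s)}^KY$ be an $H_K$-linear section of the multiplication map. Since $\pi_s$ commutes with $H_{K(s)}$, the rule $h\otimes y\mapsto h\pi_s\otimes y$ defines an $H_K$-linear map $\tau:\Ind_{K(s)}^KY\to Z$. Let $\varphi$ be the endomorphism of $Z$ with $\varphi(1\otimes y)=\tau\psi(y)$. Then $\varphi_A(y)=\theta_A(\pi_s)y$, as required.
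\end{proof}

\begin{theorem}\label{thm:induced}
Let $(W,S)$ be a finite Coxeter system, $K\subseteq S$, and $Y$ an indecomposable $H_K$-module. Then $\Ind_K^SY$ is a direct sum of exactly $2^{|R|}$ indecomposable modules, no two of which are isomorphic.
\end{theorem}
\begin{proof}
Consider the homomorphism $\varphi\mapsto(A\mapsto\chi_A(\varphi))$ from $\End_H(Z)$ to the algebra of functions on the subsets $A$ of $R$. Its kernel is a nil ideal by Lemmas~\ref{lem:nil} and~\ref{lem:depends}. It is surjective by Lemma~\ref{lem:separate}, since the functions supplied there generate the target. So $\End_H(Z)$ modulo its radical is a product of $2^{|R|}$ copies of $\C$, which is equivalent to the assertion.
\end{proof}

\begin{example}
If $K=\emptyset$ and $Y=\C$, then $R=S$, and we recover the decomposition of $H$ into $2^{|S|}$ distinct indecomposable projective modules \cite{Norton}.
\end{example}

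\subsection{Induction products}

We now work in type A. Call a module of positive degree \emph{right-induced} if it is a summand of some $M'\boxtimes\F_{(1)}$, and \emph{left-induced} if it is a summand of some $\F_{(1)}\boxtimes M'$. Here $M'$ may have degree zero. Projective modules have both properties, because the regular representation does.

\begin{proposition}\label{prop:products}
Let $M_1,\dots,M_p$ be indecomposable modules of positive degree. Let $\kappa$ be the number of $i$ such that $M_i$ is right-induced and $M_{i+1}$ is left-induced. Then $M_1\boxtimes\dots\boxtimes M_p$ is a direct sum of $2^\kappa$ pairwise nonisomorphic indecomposable modules.
\end{proposition}
\begin{proof}
The module $Y=M_1\otimes\dots\otimes M_p$ is indecomposable, since its endomorphism algebra is a tensor product of local algebras with residue field $\C$. Let $s$ be the generator lying between the $i$th and $(i+1)$st factors of the parabolic subalgebra $H_K$. Then $K(s)$ is obtained from $K$ by removing the last generator of the $i$th factor and the first generator of the $(i+1)$st, when these exist. If $M_i$ is right-induced and $M_{i+1}$ is left-induced, taking tensor products shows that $Y$ is $K(s)$-projective. The converse follows by restricting to each of these two factors, on which $Y$ is a sum of copies of $M_i$ and of $M_{i+1}$ respectively. Now apply Theorem~\ref{thm:induced}.
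\end{proof}

Call an indecomposable module of positive degree \emph{prime} if it is not an induction product of two modules of positive degree. Every $\PP_\alpha$ is prime. Indeed, if $M\boxtimes N$ is projective then so is $M\otimes N$, being a summand of its restriction by \eqref{eq:mackey}. Then $M$ and $N$ are projective, and $M\boxtimes N$ decomposes by \eqref{eq:ribbons}.

\begin{lemma}\label{lem:tail}
An indecomposable right-induced module $M$ has the form $M'\boxtimes\PP_\alpha$ with $\alpha$ nonempty, where $M'$ may have degree zero. In particular, a prime is right-induced if and only if it is projective. The mirror statements hold for left-induced modules.
\end{lemma}
\begin{proof}
We use induction on the degree, the case of degree one being trivial. The module $M$ is a summand of $N\boxtimes\F_{(1)}$ for some indecomposable $N$. If this product is indecomposable, we are done. Otherwise Proposition~\ref{prop:products} shows that it has exactly two indecomposable summands and that $N$ is right-induced. By induction $N\cong N'\boxtimes\PP_\beta$. By \eqref{eq:ribbons}, the two summands must be $N'\boxtimes\PP_{\beta\cdot(1)}$ and $N'\boxtimes\PP_{\beta\odot(1)}$. The left-induced case is symmetric.
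\end{proof}

For a module $M$ of degree $n$ and $0<m<n$, put $M^{[m]}=M/H\pi_mM$. This is a module over $H/H\pi_mH\cong H_m(0)\otimes H_{n-m}(0)$. Associativity of the tensor product gives
\begin{equation}\label{eq:cut}
(M\boxtimes N)^{[m]}\cong M\otimes N\qquad\text{if $M$ has degree $m$.}
\end{equation}
In the same way, if $M$ has degree $m<m'$, then $(M\boxtimes N)^{[m']}$ is induced from $M\otimes N^{[m'-m]}$.

\begin{theorem}\label{thm:factor}
\leavevmode
\begin{enumerate}
\item If $M_1,\dots,M_p$ are primes, then $M_1\boxtimes\dots\boxtimes M_p$ is a direct sum of $2^\kappa$ pairwise nonisomorphic indecomposable modules, where $\kappa$ is the number of $i$ such that $M_i$ and $M_{i+1}$ are both projective.
\item Every indecomposable module of positive degree is an induction product of a sequence of primes, and this sequence is unique up to isomorphism of its terms.
\end{enumerate}
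\end{theorem}
\begin{proof}
Part (1) combines Proposition~\ref{prop:products} and Lemma~\ref{lem:tail}. Existence in (2) follows by induction on the degree, since the factors of an indecomposable product are indecomposable.

For uniqueness, suppose $M\boxtimes N\cong M'\boxtimes N'$ is indecomposable, where $M,M'$ are primes of degrees $m\le m'$ and $N,N'$ have positive degree. Suppose $m<m'$. Apply $(-)^{[m']}$ and restrict to $H_{m'}(0)$. This shows that a nonzero direct sum of copies of $M'$ is isomorphic to $M\boxtimes Q$, where $Q$ is the restriction of $N^{[m'-m]}$ to $H_{m'-m}(0)$. Choose an indecomposable summand $Q_0$ of $Q$. Then $M\boxtimes Q_0$ is a sum of copies of $M'$, and has no repeated summand by Proposition~\ref{prop:products}. So $M'\cong M\boxtimes Q_0$, although $M'$ is prime. Hence $m=m'$. Now \eqref{eq:cut} gives $M\otimes N\cong M'\otimes N'$, so $M\cong M'$ and $N\cong N'$, and induction on the degree completes the proof.
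\end{proof}

The \emph{Green ring} of the $0$-Hecke algebras is the ring with $\mathbb{Z}$-basis the isomorphism classes of indecomposable modules of all degrees, with addition given by $\oplus$ and multiplication by $\boxtimes$.

\begin{corollary}
The Green ring is a free associative ring, freely generated by the modules $\F_{(n)}$, $n\ge1$, together with the nonprojective primes.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:factor}, the indecomposable modules correspond bijectively to words in the primes with no two adjacent projective letters. These words are the standard basis of the free product of $\NSym$ with the free ring on the nonprojective primes.
\end{proof}

\section{Modules for skew extended Schur functions}

\subsection{$0$-Hecke actions and modules}

We begin with the construction of \cite{Searles,LOP1}, in a form that applies to any diagram $D$. Let $D$ have $n$ boxes and row lengths $\alpha=(\alpha_1,\dots,\alpha_k)$, and put $I=[n-1]\setminus\set(\alpha)$. Read the rows from bottom to top, each from right to left. This turns a bijective filling $T$ into a permutation $w_T$ in one-line notation.

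The filling $T$ has increasing rows exactly when $I\subseteq\Des_R(w_T)$. Via $T\mapsto\pi_{w_T}$, we identify the span of the row-increasing fillings with $V_D=H\pi_{w_0(I)}$. Then $\pi_iT=T$ if $i$ is weakly above $i+1$, and otherwise $\pi_iT$ is the filling $s_iT$ in which $i$ and $i+1$ are swapped. The generator $\pi_{w_0(I)}$ is the filling $\Tsup$ that numbers the rows consecutively from the bottom, and $T=\pi_{w_T}\Tsup$. For a row-increasing filling $T$, define
\[J(T)=\{t: T(t,l_t)>T(t+1,r_{t+1})\}.\]
Thus $t\in J(T)$ when every entry of row $t+1$ is less than every entry of row $t$, and
\begin{equation}\label{eq:descents}
\Des_R(w_T)=I\cup\{\alpha_1+\dots+\alpha_t: t\in J(T)\}.
\end{equation}

If a smaller entry lies above a larger one in some column of $T$, then no $\pi_i$ exchanges these two entries, and the same two boxes are out of order in $\pi_iT$. So the row-increasing fillings outside $\SET(D)$ span a submodule of $V_D$. Let $X_D$ be the quotient. It has basis $\SET(D)$, it is generated by $\Tsup$, and
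\[
\pi_iT=\begin{cases}T&\text{if $i$ is weakly above $i+1$,}\\ 0&\text{if $i$ is below $i+1$ in the same column,}\\ s_iT&\text{otherwise.}\end{cases}
\]
Filtering by $\ell(w_T)$ gives one composition factor $\F_{\Des(T)}$ for each $T\in\SET(D)$, so $ch([X_D])=\eS_D$. For $D=D(\alpha)$ this is the module $X_\alpha$ of \cite{Searles}, and for a skew partition it is the module $X_{\lambda/\mu}$ of \cite{KLO}.

\begin{lemma}\label{lem:components}
Suppose the components $C_1,\dots,C_p$ of $D$ each occupy consecutive rows, and are numbered from bottom to top. Then $X_D\cong X_{C_1}\boxtimes\dots\boxtimes X_{C_p}$.
\end{lemma}
\begin{proof}
Consider the tableaux that fill $C_1$ first, then $C_2$, and so on. Over the corresponding parabolic subalgebra they span a copy of $X_{C_1}\otimes\dots\otimes X_{C_p}$. This copy contains $\Tsup$, so the induced map to $X_D$ is surjective. A tableau in $\SET(D)$ is an arbitrary shuffle of tableaux of the components, so the dimensions agree.
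\end{proof}

\begin{lemma}\label{lem:prime}
Suppose $D$ is connected and $X_D$ is indecomposable. Then $X_D$ is prime. It is projective if and only if $D$ is a ribbon, in which case $X_D\cong\PP_\alpha$.
\end{lemma}
\begin{proof}
Suppose $X_D\cong M\boxtimes N$, where $M$ has degree $m$ and $0<m<n$. By \eqref{eq:cut}, $X_D^{[m]}$ is nonzero. So $\pi_m$ does not fix the generator $\Tsup$, and $m=\alpha_1+\dots+\alpha_t$ for some $t$. Let $D'$ consist of the first $t$ rows and let $D''=D\setminus D'$. The submodule $H\pi_mX_D$ is spanned by the $T$ with $m\in\supp(w_T)$, and these are the $T$ in which $1,\dots,m$ do not fill $D'$. Hence
\[|\SET(D)|=\binom nm\dim(M\otimes N)=\binom nm|\SET(D')|\,|\SET(D'')|.\]
Every shuffle of a tableau of $D'$ with a tableau of $D''$ is therefore standard, including one that gives $D''$ the smallest entries. So $D'$ and $D''$ share no column, contradicting connectedness. Thus $X_D$ is prime.

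The module $X_D$ always has $\F^I$ as a quotient. Suppose rows $t$ and $t+1$ share no column, and let $m=\alpha_1+\dots+\alpha_t$. The map $V_D\to\F^{I\cup\{m\}}$ sending $\Tsup$ to a generator is nonzero only on fillings that agree with $\Tsup$ outside rows $t$ and $t+1$. These are all standard, so the map factors through $X_D$. The top of $X_D$ is then not simple, so the indecomposable module $X_D$ is not projective.

Now suppose $D$ is linked. Then $J(T)=\emptyset$ for all $T\in\SET(D)$, so $X_D$ is a quotient of $\PP^I=\PP_\alpha$ by \eqref{eq:descents}. It is projective exactly when it equals $\PP_\alpha$, that is, when every row-increasing $T$ with $J(T)=\emptyset$ is standard. This holds for a ribbon, whose column conditions are precisely the inequalities $T(t,l_t)<T(t+1,r_{t+1})$. If $D$ is not a ribbon, then some rows $t,t+1$ share a column $c$ with $c\ne l_t$ or $c\ne r_{t+1}$. Modify $\Tsup$ by redistributing the entries of these two rows. If $c\ne l_t$, fill row $t+1$ immediately after the first box of row $t$. If $c\ne r_{t+1}$, fill row $t$ immediately before the last box of row $t+1$. The resulting filling $T$ has $J(T)=\emptyset$ and is not standard.
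\end{proof}

\subsection{Indecomposability}

It remains to treat connected diagrams. These need not have simple top, as Example~\ref{ex:three} and the preceding proof show. We compare the diagonal entries of an endomorphism by passing to smaller diagrams. For $\varphi\in\End_H(X_D)$ and $T\in\SET(D)$, let $\varphi_T$ be the coefficient of $T$ in $\varphi(T)$.

\begin{lemma}\label{lem:diagonal}
The numbers $\varphi_T$ are the eigenvalues of $\varphi$, and $\varphi_T$ depends only on $\varphi$ and $J(T)$. In particular, $X_D$ is indecomposable if and only if $\varphi_T$ is independent of $T$ for every $\varphi$, and this holds if $D$ is linked.
\end{lemma}
\begin{proof}
Write $\varphi(\Tsup)=\sum_Uc_UU$. Then $\varphi(T)$ is the image in $X_D$ of $\sum_Uc_U\pi_{w_T}\pi_{w_U}$. By \eqref{eq:product}, $\varphi$ is triangular when the basis is ordered by $\ell(w_T)$, and $\varphi_T$ is the sum of the $c_U$ with $\supp(w_U)\subseteq\Des_R(w_T)$. By \eqref{eq:descents}, this sum depends only on $J(T)$. A module is indecomposable exactly when each endomorphism has a single eigenvalue, and for linked $D$ every $J(T)$ is empty.
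\end{proof}

\begin{lemma}\label{lem:window}
Let $E\subseteq D$ be such that $X_E$ is indecomposable. Suppose $T,T'\in\SET(D)$ agree outside $E$ and fill $E$ with consecutive integers. Then $\varphi_T=\varphi_{T'}$ for every $\varphi\in\End_H(X_D)$.
\end{lemma}
\begin{proof}
Let the entries in $E$ be $b+1,\dots,b+|E|$, and restrict $X_D$ to the copy of $H_{|E|}(0)$ generated by $\pi_{b+1},\dots,\pi_{b+|E|-1}$. These generators move no other entries. So the tableaux that agree with $T$ outside $E$ span a direct summand isomorphic to $X_E$, with complement spanned by the remaining tableaux. Restricting $\varphi$ to this summand and projecting back to it gives an endomorphism of $X_E$. It has $\varphi_T$ and $\varphi_{T'}$ among its diagonal entries, and these are equal by Lemma~\ref{lem:diagonal}.
\end{proof}

One family of diagrams needs a direct computation. Its member with $p=2$ is Example~\ref{ex:three}.

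\begin{lemma}\label{lem:small}
Let $p\ge2$ and $c'<c$, and let $E$ consist of the boxes $(2,c'),\dots,(p+1,c')$ together with $(1,c)$ and $(p+1,c)$. Then $X_E$ is indecomposable.
\end{lemma}
\begin{proof}
The tableaux of shape $E$ are $U_1,\dots,U_{p+1}$, where $U_u$ has $u$ in box $(1,c)$, and $U_1$ generates $X_E$. Let $\varphi$ be an endomorphism, with $\varphi(U_1)=\sum_ux_uU_u$. The generator $\pi_{p+1}$ fixes $U_1,\dots,U_p$ and kills $U_{p+1}$, so $x_{p+1}=0$. For $2\le u\le p$, the generator $\pi_u$ sends both $U_u$ and $U_{u+1}$ to $U_{u+1}$, and kills the other tableaux, including $U_1$. Hence $x_u+x_{u+1}=0$. So $x_2=\dots=x_{p+1}=0$, and $\varphi$ is a scalar.
\end{proof}

\begin{proposition}\label{prop:connected}
If $D$ is a connected northwest diagram, then $X_D$ is indecomposable.
\end{proposition}
\begin{proof}
We use induction on the number of boxes. Let $\varphi\in\End_H(X_D)$, let $T\in\SET(D)$ have $J=J(T)\neq\emptyset$, and let $i=\max J$. We will construct $T_0,T_1\in\SET(D)$ with
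\begin{equation}\label{eq:goal}
J(T_0)=J\setminus\{i\},\qquad J(T_1)=J,\qquad\varphi_{T_0}=\varphi_{T_1}.
\end{equation}
Lemma~\ref{lem:diagonal} and induction on $|J|$ then give $\varphi_T=\varphi_{\Tsup}$ for all $T$, which proves the proposition.

By Lemma~\ref{lem:northwest}, $l_t>r_{t+1}$ for every $t\in J$. Put $c=l_i$ and $a=(i,c)$. By the northwest property, no box in rows $1,\dots,i$ lies strictly left of column $c$. Since $D$ is connected, some row $j>i$ has $r_j\ge c$. Take the least such $j$. Then $j\ge i+2$, and $z=(j,c)$ belongs to $D$.

Let $B$ be the set of boxes in rows $i+1,\dots,j$ strictly left of column $c$. It is northwest, and it contains rows $i+1,\dots,j-1$ entirely. Comparing its boxes with $z$ shows that row $j$ has a box in every column of $B$. So $B$ is connected, and $X_B$ is indecomposable by induction.

Let $h$ be least such that $h,h+1,\dots,i$ all lie in $J$. For $h\le t\le i$, row $t$ lies strictly right of row $t+1$. Define $T_0$ by numbering the boxes of $D$ in the following order, where rows in steps (2)--(4) are taken from left to right:
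\begin{enumerate}
\item rows $1,\dots,h-1$, in the order given by their entries in $T$;
\item the box $a$, then the rows of $B$ from bottom to top, then $z$;
\item the rest of row $i$, then rows $i-1,i-2,\dots,h$;
\item the rest of row $j$, then rows $j+1,\dots,k$.
\end{enumerate}
Define $T_1$ in the same way, but with $a$ placed between $B$ and $z$.

Both orders are linear extensions of the componentwise order. Indeed, any box below a box of $B$ in that order lies in $B$. Any box strictly below $a$ is numbered in step (1), and any box strictly below $z$ is numbered in step (1) or lies in $B\cup\{a\}$. Boxes in different rows among $h,\dots,i$ are incomparable, and step (4) completes the remaining rows from the bottom up. Thus $T_0,T_1\in\SET(D)$.

The sets $J(T_0)$ and $J(T_1)$ agree with $J$ below $h-1$, by step (1). Like $J$, they omit $h-1$, contain $h,\dots,i-1$, and omit every $t>i$. Row $i+1$ is numbered after $a$ in $T_0$, and before $a$ in $T_1$. This gives the first two equalities in \eqref{eq:goal}. For the third there are two cases.

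Suppose $B$ is not a ribbon. Then $X_B$ is a nonprojective prime by Lemma~\ref{lem:prime}. For $E=\{a\}\cup B$, Lemma~\ref{lem:components} gives $X_E\cong\F_{(1)}\boxtimes X_B$, which is indecomposable by Theorem~\ref{thm:factor}(1). So $\varphi_{T_0}=\varphi_{T_1}$ by Lemma~\ref{lem:window}.

Suppose $B$ is a ribbon, and let $c'$ be the column of the rightmost box in its top row. The lower rows of a ribbon lie weakly right of that column, while the top row of $B$ meets every column of $B$. Hence each of rows $i+1,\dots,j-1$ is a single box in column $c'$. Alter $T_0$ and $T_1$ by moving the boxes of row $j$ strictly left of column $c'$ to the beginning of step (2). No box of $D$ lies weakly left of these in a lower row, so both tableaux remain standard, and the sets $J(T_0)$ and $J(T_1)$ do not change. Let $E$ consist of $a$, $z$ and the boxes of $B$ in column $c'$. The two tableaux now agree outside $E$ and fill $E$ with consecutive integers. So $\varphi_{T_0}=\varphi_{T_1}$ by Lemmas~\ref{lem:window} and~\ref{lem:small}.
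\end{proof}

We can now decompose $X_D$. To \emph{join} consecutive ribbon components with row lengths $\beta$ (below) and $\gamma$ (above) is to replace them by a single ribbon component with row lengths $\beta\cdot\gamma$ or $\beta\odot\gamma$.

\begin{theorem}\label{thm:main}
Let $D$ be a northwest diagram, for example a skew extended shape, with components $C_1,\dots,C_p$ from bottom to top. Let $\kappa$ be the number of $i$ such that $C_i$ and $C_{i+1}$ are both ribbons. Then
\[X_D\cong\bigoplus_{D'}X_{D'},\]
where $D'$ ranges over the $2^\kappa$ diagrams obtained by joining all these pairs, each in one of the two possible ways. The summands are indecomposable and pairwise nonisomorphic. In particular, $X_D$ is indecomposable if and only if $\kappa=0$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:northwest} and~\ref{lem:components}, $X_D\cong X_{C_1}\boxtimes\dots\boxtimes X_{C_p}$. Each $C_i$ is connected and northwest. By Proposition~\ref{prop:connected} and Lemma~\ref{lem:prime}, each factor is prime, and the projective factors are those coming from ribbons. Theorem~\ref{thm:factor}(1) shows that $X_D$ is a sum of exactly $2^\kappa$ pairwise nonisomorphic indecomposable modules. Applying \eqref{eq:ribbons} at each of the $\kappa$ pairs gives the stated decomposition. It has $2^\kappa$ nonzero summands, so these are the indecomposable ones.
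\end{proof}

Taking $D$ to be a skew partition settles the conjecture in \cite{KLO}.

\begin{corollary}
The module $X_{\lambda/\mu}$ for the skew Schur function $s_{\lambda/\mu}$ is indecomposable if and only if no two consecutive components of $\lambda/\mu$ are both ribbons.
\end{corollary}

\begin{example}
The components of $(4,3,3,1)/(3,1,1)$ are a box, a $2\times2$ square and a box, in that order, so its module is indecomposable. The components of $(4,4,2,1)/(2,2,1)$ are a square and then two boxes. Its module is $(X_{(2,2)}\boxtimes\F_{(1,1)})\oplus(X_{(2,2)}\boxtimes\F_{(2)})$, with both summands indecomposable. The two modules have the same characteristic $s_{(2,2)}s_{(1)}^2$.
\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies whenever the components of $D$ occupy consecutive rows and each is northwest or linked, by Lemma~\ref{lem:diagonal}. This covers the connected shapes of \cite{LOP2} and their disjoint sums, where $\beta$ is not restricted. The skew dual immaculate modules of \cite{LOP1} are also covered. They are the modules of the northwest diagrams obtained by keeping the first column and moving all other boxes into distinct columns, with lower rows further right.
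\end{remark}

\begin{remark}
Some hypothesis on $D$ is necessary. The diagram $D((2,3,3))\setminus D((1,2,1))$ is connected but neither northwest nor linked. It has three tableaux $T=\Tsup$, $\pi_1T$ and $\pi_2T$, and its module is the direct sum of $\C\pi_1T$ and the span of $T-\pi_1T$ and $\pi_2T$. We do not determine the decomposition of $X_D$ for arbitrary diagrams, nor that of arbitrary weak Bruhat interval modules.
\end{remark}

\end{document}
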